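\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\leaf}{\kw{leaf}}
\newcommand{\splay}{\kw{splay}}
\newcommand{\nd}[2]{\langle #1,#2\rangle}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\lean}{\mathsf{lean}}
\newcommand{\pin}{\mathsf{in}}
\newcommand{\pout}{\mathsf{out}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\FScf}{\mathcal{F}^{\mathrm{cf}}}
\newcommand{\bw}{\bar w}
\newcommand{\tj}[4]{#1\mid #2\vdash^{\varepsilon} #3\mid #4}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Type-Based Logarithmic Amortised Analysis:\\
Completeness and a Smaller Constant for Splaying}
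\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the type-and-effect system of Hofmann, Leutgeb, Moser, Obwaller and
Zuleger by new resource functions, and strengthen its soundness theorem to
soundness and completeness relative to the function signatures. In the extended
system, \emph{splaying} has amortised cost $\frac{11}{8}\log|t|$. The best
previous bound was $\frac32\log|t|$, and we show that the potentials used so far
cannot improve on it. The same argument lowers the constant in Sleator and
Tarjan's Access Lemma from $3$ to $\frac{11}{4}$. Finally, we prove that exact
type checking is undecidable, already in the original system.
\end{abstract}

\section{Introduction}

Amortised analysis bounds the cost of a sequence of operations by storing
potential in a data structure. Its best-known application is the splay tree of
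Sleator and Tarjan~\cite{ST}, on which an access takes $3\log n+O(1)$ amortised
rotations. (Logarithms are binary throughout.)

Type-based amortised analysis~\cite{HJ} turns arguments of this kind into typing
derivations. Hofmann et al.~\cite{HLMOZ} brought logarithmic potentials into this
setting. Their Soundness Theorem states that in a well-typed program the potential
of the arguments covers both the cost of evaluation and the potential of the
result. They apply it to the zig-zig case of splaying, with the bound $3\log|t|+1$
on the amortised number of recursive calls, where $|t|$ counts the leaves of $t$.
The ATLAS system~\cite{LMZ21} later inferred $\frac32\log|t|$ for the whole
function, matching Schoenmakers' manual analysis~\cite{Sch}. Each call performs two
rotations, so this is again the constant of Sleator and Tarjan. The type system has
since been generalised further~\cite{LMZ22,WMSZ}, but to our knowledge the constant
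has never been improved.

In this article we strengthen both the theorem and the bound. Our contributions are
as follows.
\begin{itemize}
\item We give a type system that contains the one of~\cite{HLMOZ}, and prove it
  sound and complete: a judgement is derivable exactly if it follows from the
  signatures of the functions that are called (Theorem~\ref{t:sound}).
\item We introduce resource functions that depend on the side on which a subtree
  hangs and on its grandchildren. With these, splaying is typable with amortised
  cost $\frac{11}{8}\log|t|$ (Theorem~\ref{t:splay}). This is our main result. The
  leading constants for insertion and deletion drop from $2$ and $\frac52$ to
  $\frac{11}{6}$ and $\frac{55}{24}$, and the weighted Access Lemma for bottom-up
  splaying holds with $\frac{11}{4}$ in place of $3$
  (Corollaries~\ref{c:ops} and~\ref{c:access}).
\item We show that the extension is needed. The potentials of~\cite{HLMOZ,LMZ21},
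  even with negative coefficients and the Iverson terms of~\cite{WMSZ}, cannot go
  below $\frac32$ (Theorem~\ref{t:barrier}).
\item We show that the comparison of potentials required by the weakening rule
  of~\cite{HLMOZ} is undecidable (Theorem~\ref{t:undec}). Hence completeness in the
  above sense cannot be combined with decidable type checking.
\end{itemize}
We do not determine the optimal constant for splaying, and we have not implemented
the system. All inequalities are proved by hand.

\paragraph*{Outline}
Section~\ref{s:stage} explains the idea behind the new potential.
Section~\ref{s:example} fixes the language and recalls splaying. The resource
functions are defined in Section~\ref{s:resource} and the type system in
Section~\ref{s:types}. Section~\ref{s:analysis} contains the analysis of splaying,
and Section~\ref{s:expert} the undecidability result. We discuss related work in
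Section~\ref{s:related} and conclude in Section~\ref{s:conclusion}.

\section{Setting the Stage}\label{s:stage}

We write $\nd lr$ for a node with subtrees $l$ and $r$, omitting its key. Suppose
that splaying has turned a subtree $u$ into $\nd AB$. Up to mirror images, the next
two rotations form one of the steps
\begin{align}
\nd{\nd uC}{D}&\;\mapsto\;\nd{A}{\nd{B}{\nd CD}} &&\text{(zig-zig)},\label{e:zigzig}\\
\nd{\nd Cu}{D}&\;\mapsto\;\nd{\nd CA}{\nd BD} &&\text{(zig-zag)}.\label{e:zigzag}
\end{align}

\emph{The Classical Analysis.}
Take as potential the sum of the logarithms of all subtree sizes. Then a budget of
$3\log|t|$ pays $2$ units for each step, which gives the constant $\frac32$. The
estimate for a step is tight in just two limiting situations. One is a zig-zig in
which $A$ and $C$ are negligible and $|B|=|D|$. The other is a zig-zag in which $C$
and $D$ are negligible and $|A|=|B|$.

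\emph{Debts.}
Tight steps use up a supply of special nodes. For a node that is a left child, call
its left child \emph{outer} and its right child \emph{inner}, and symmetrically for
a right child. Say that a node is \emph{ready} if
\begin{enumerate}
\item[(i)] nearly all its leaves lie in its inner child, or
\item[(ii)] it is balanced, and its outer child has nearly all leaves on the outer
  side.
\end{enumerate}
A tight zig-zag consumes a node of the first kind. A tight zig-zig on a straight
stretch of the path consumes one of the second kind. A run of tight steps builds
nodes that are not ready. We therefore put a \emph{debt} of one unit on each node
that is not ready, and subtract the debts from $\frac{11}{2}$ times the classical
potential. A tight step then receives $11+1$ units from a budget of
$\frac{33}{2}\log|t|$, and the constant becomes $\frac{33}{24}=\frac{11}{8}$.

It remains to make sure that no other step loses more through the debts than it
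gains from the slack in the classical estimate. This takes three precautions.
Readiness is graded rather than Boolean. The debt of a subtree fades when it is
small next to its sibling, because a zig-zig moves even a negligible $C$ from the
right to the left. Finally, $\splay$ receives two signatures, one for each side on
which its argument may hang. A boundary term in these signatures moves slack between
consecutive steps.

\section{Motivating Example}\label{s:example}

We use the first-order language of~\cite{HLMOZ}. Its values are Booleans, keys and
trees $t::=\leaf\mid(t_1,b,t_2)$, with $|\leaf|=1$ and $|\nd lr|=|l|+|r|$.
Expressions are assumed to be simply typed and in the following form:
\begin{align*}
o&::= x\mid\kw{true}\mid\kw{false}\mid x_1\circ x_2\mid\leaf\mid(x_1,x_2,x_3)
   \qquad(\circ\in\{<,>,=\})\\
e&::= x\mid\kw{let}\ x=o\ \kw{in}\ e\mid\kw{let}\ y=f\,\vec x\ \kw{in}\ e
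   \mid\kw{if}\ x\ \kw{then}\ e_1\ \kw{else}\ e_2\\
 &\phantom{::={}}\mid\kw{match}\ x\ \kw{with}\ \leaf\to e_1;\ (x_1,x_2,x_3)\to e_2 .
\end{align*}
Any expression of~\cite{HLMOZ} can be \emph{flattened} into this form. One renames
bound variables apart, names intermediate results, and pushes each context
$\kw{let}\ x=[\cdot]\ \kw{in}\ e$ inside nested bindings and branches. This may
duplicate code, but it preserves values and the sequence of calls.

A program is a set of definitions $f\,\vec x=e$. Evaluation under a substitution
$\sigma$ is given by the usual eager big-step rules. A call costs $1$ plus the cost
of the body, and everything else is free.

The function $\splay\ a\ t$ of~\cite{HLMOZ} descends two levels at a time towards
the key $a$. Depending on key comparisons, its body does one of the following, or
the mirror image of it.
\begin{itemize}
\item[(S0)] For $t=\leaf$ it returns $\leaf$.
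\item[(S1)] If the search ends at the root, it returns $t=\nd AB$.
\item[(S2)] If the search ends at the left child, it maps $\nd{\nd AB}{C}$ to
  $\nd A{\nd BC}$.
\item[(S3)] Otherwise it calls itself on the grandchild $u\ne\leaf$ on the search
  path, matches the result against $\nd AB$, and performs \eqref{e:zigzig}
  or~\eqref{e:zigzag}.
\end{itemize}
The cost of the body is the number of recursive calls.

\section{Resource Functions}\label{s:resource}

The basic potential functions of~\cite{HLMOZ} are
$p_{(\vec a,b)}(\vec t\,)=\log\max\{1,\sum_i a_i|t_i|+b\}$, for $a_i,b\in\mathbb N$,
and the rank, given by $\rk(\leaf)=1$ and
$\rk(\nd lr)=\rk(l)+\log|l|+\log|r|+\rk(r)$.

Our new functions are built from a truncated logarithm. For real $x,y>0$ put
\begin{align*}
w(x,y)&=\min\Bigl\{1,\tfrac54\log\tfrac{x+y}{y}\Bigr\},&
\bw(x,y)&=1-w(x,y),\\
g(x,y)&=w(x,y)+\bw(y,x),&
\beta(x,y)&=\log\tfrac{(x+y)^2}{4xy}\ge0 .
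\end{align*}
Thus $w(x,y)$ is near $0$ if $x$ is negligible next to $y$, and equals $1$ if
$x\ge y$. It increases with $x$ and decreases with $y$. All four functions depend
only on $x/y$. A tree used as an argument stands for its size.

\begin{lemma}\label{l:w}
Let $\xi=x/(x+y)$, and let $G$ be the piecewise linear function on $[0,1]$ through
$(0,0)$, $(\frac{17}{40},1)$ and $(1,2)$. Then
\begin{enumerate}
\item[(a)] $\bw(y,x)\le w(x,y)$;
\item[(b)] $w(x,y)\le g(x,y)\le G(\xi)\le\min\{2,\frac{12}{5}\xi\}$;
\item[(c)] $\bw(x,y)\le\frac53\beta(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (a) holds because one of $w(x,y)$ and $w(y,x)$ equals $1$.

For (b), first let $\xi\le\frac{17}{40}$, so that $\bw(y,x)=0$. The convex function
$-\frac54\log(1-\xi)$ vanishes at $0$. It is below $1$ at $\frac{17}{40}$, since
$40^5<16\cdot23^5$. Hence $g\le G$ on this interval. For $\xi\ge\frac{17}{40}$ we
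have $g\le1+\max\{0,1+\frac54\log\xi\}$, and
$\frac54\log\xi\le\frac{5}{4\ln2}(\xi-1)\le\frac{40}{23}(\xi-1)$. Again $g\le G$.
The last inequality holds as $G$ is concave with initial slope
$\frac{40}{17}<\frac{12}{5}$.

For (c), the inequality of arithmetic and geometric means gives
\[
\xi^4(1-\xi)^7\le 4^4\,7^7/11^{11}<1/1353<2^{-52/5}.
\]
Taking logarithms and multiplying by $\frac5{12}$ yields
$1+\frac54\log(1-\xi)\le\frac53\beta(x,y)$.
\end{proof}

\begin{definition}\label{d:debt}
The \emph{lean} and the \emph{debt} of a tree in the position of a left child are
\[
\lean_L(\nd lr)=\bw(r,l),\qquad
\delta_L(\nd lr)=\max\bigl\{\bw(r,l),\ \min\{w(l,r),\,1-\lean_L(l)\}\bigr\}.
\]
Both are $0$ on $\leaf$. We obtain $\lean_R$ and $\delta_R$ by applying them to the
mirror image. The \emph{potential} $\Phi$ is given by $\Phi(\leaf)=0$ and
\begin{equation}\label{e:phi}
\begin{split}
\Phi(\nd lr)={}&\Phi(l)+\Phi(r)+\tfrac{11}{2}\log(|l|+|r|)\\
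&-\min\{w(l,r),\delta_L(l)\}-\min\{w(r,l),\delta_R(r)\}.
\end{split}
\end{equation}
\end{definition}

Leans and debts lie in $[0,1]$. The function $\Phi$ is invariant under mirroring,
and $0\le\Phi(t)\le\frac{11}{2}|t|\log|t|$.

\begin{definition}\label{d:inout}
The \emph{boundary terms} are
\begin{align*}
\psi_L(A,B)&=\min\{\lean_L(B),\bw(A,B)\}-\bw(B,A),\\
\psi_R(A,B)&=\min\{\lean_R(A),\bw(B,A)\}-\bw(A,B).
\end{align*}
For $s\in\{L,R\}$ we set $\pout_s(\leaf)=0$ and
\begin{align*}
\pin_s(t)&=\Phi(t)-\delta_s(t)+11\log|t|,\\
\pout_s(\nd AB)&=\Phi(A)-\delta_R(A)+\Phi(B)-\delta_L(B)+\psi_s(A,B)+2 .
\end{align*}
\end{definition}

Mirroring exchanges $\pin_L$ with $\pin_R$, and $\pout_L$ with $\pout_R$. Our
\emph{basic potential functions} are $\rk$, $p_{(\vec a,b)}$, $\Phi$, $\delta_s$ and
$\pout_s$. An \emph{annotation} is a finite linear combination of basic potential
functions applied to tree variables. Its coefficients are rational and may have
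either sign. Constants are included, as $p_{(\vec0,2)}=1$. Inside derivations,
annotations may also contain real \emph{cost variables} $\kappa$.

\section{Logarithmic Amortised Resource Analysis}\label{s:types}

A \emph{signature} $P\to P'$ of $f$ consists of an annotation $P$ over the arguments
and an annotation $P'$ over the result. As in~\cite{HLMOZ}, each function has a set
$\FS(f)$ of signatures with costs and a set $\FScf(f)$ of cost-free signatures. We
collect what they say about a call with arguments $\vec x$, result $y$ and a body of
cost $\kappa$:
\begin{align*}
\Spec_f(\vec x,y,\kappa)=\{\kappa\ge0\}
&\cup\{P(\vec x)-P'(y)\ge\kappa : P\to P'\in\FS(f)\}\\
&\cup\{P(\vec x)-P'(y)\ge0 : P\to P'\in\FScf(f)\}.
\end{align*}

Judgements have the form $\tj\Theta Qe{Q'}$. Here $Q$ is an annotation over the
variables in scope, $Q'$ is one over the result, and $\Theta$ is a set of
\emph{guards}, that is, of equations $x=o$ and inequalities between annotations. The
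flag $\varepsilon$ is $1$ for judgements with costs and $0$ for cost-free ones. We
write $\Theta\models C$ if every substitution satisfying $\Theta$ satisfies $C$. The
rules are given in Figure~\ref{f:rules}.

\begin{figure}[t]
\begin{gather*}
\frac{\Theta\models Q\ge Q'(x)}{\tj\Theta Qx{Q'}}\ (\mathsf{var})
\qquad
\frac{\tj{\Theta,\,x=o}Qe{Q'}}{\tj\Theta Q{\kw{let}\ x=o\ \kw{in}\ e}{Q'}}\ (\mathsf{let})
\\[2ex]
\frac{\tj{\Theta\cup\Spec_f(\vec x,y,\kappa)}{Q-\varepsilon(\kappa+1)}e{Q'}}
     {\tj\Theta Q{\kw{let}\ y=f\,\vec x\ \kw{in}\ e}{Q'}}\ (\mathsf{app})
\\[2ex]
\frac{\tj{\Theta,\,x=\kw{true}}Q{e_1}{Q'}\qquad\tj{\Theta,\,x=\kw{false}}Q{e_2}{Q'}}
     {\tj\Theta Q{\kw{if}\ x\ \kw{then}\ e_1\ \kw{else}\ e_2}{Q'}}\ (\mathsf{ite})
\\[2ex]
\frac{\tj{\Theta,\,x=\leaf}Q{e_1}{Q'}\qquad\tj{\Theta,\,x=(x_1,x_2,x_3)}Q{e_2}{Q'}}
     {\tj\Theta Q{\kw{match}\ x\ \kw{with}\ \leaf\to e_1;\ (x_1,x_2,x_3)\to e_2}{Q'}}\
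     (\mathsf{match})
\end{gather*}
\caption{Type system. Simple types are omitted; bound variables and $\kappa$ are fresh.}
\label{f:rules}
\end{figure}

Potentials are compared only at the axiom $(\mathsf{var})$. Terms that mix the result
of a call with other variables need no special rule, since the guards retain what is
known about the result.

\begin{definition}
A program is \emph{well-typed} if for each definition $f\,\vec x=e$ we can derive
$\varnothing\mid P\vdash^1e\mid P'$ for all $P\to P'\in\FS(f)$, and
$\varnothing\mid P\vdash^0e\mid P'$ for all $P\to P'\in\FScf(f)$.

An \emph{open evaluation} follows the big-step rules, except that bodies of functions
are not entered. Instead, a call $f\,\vec x$ under $\sigma$ may return any value $v$
at any real cost $\kappa+1$ such that $\Spec_f(\vec x\sigma,v,\kappa)$ holds.
\end{definition}

Open evaluations describe what can be known about an expression from the signatures
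alone.

\begin{theorem}[Soundness and Completeness]\label{t:sound}\
\begin{enumerate}
\item The judgement $\tj\Theta Qe{Q'}$ is derivable if and only if
  $Q(\sigma)-Q'(v)\ge\varepsilon\ell$ for every $\sigma$ satisfying $\Theta$ and every
  open evaluation of $e$ under $\sigma$ with value $v$ and cost $\ell$.
\item In a well-typed program every evaluation is an open evaluation. Hence a
  derivable judgement yields this inequality for all evaluations.
\item Every judgement derivable in the system of~\cite{HLMOZ} is derivable here after
  flattening, with the same signatures and $\Theta=\varnothing$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Call a judgement \emph{valid} if it has the stated property. Exactly one rule
applies to each expression. By induction on $e$, it suffices to show that the
conclusion of each rule is valid if and only if its premises are.

\emph{Case} $(\mathsf{var})$. The only open evaluation has value $x\sigma$ and cost
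$0$, so validity is the side condition.

\emph{Cases} $(\mathsf{let})$, $(\mathsf{ite})$, $(\mathsf{match})$. A substitution
satisfying $\Theta$ extends uniquely to one satisfying the guards of exactly one
premise. Conversely, every substitution satisfying the guards of a premise arises in
this way. The open evaluations correspond, with equal values and costs.

\emph{Case} $(\mathsf{app})$. An open evaluation of the conclusion consists of values
for $y$ and $\kappa$ that satisfy $\Spec_f$, followed by an open evaluation of $e$ of
some cost $\ell'$. Its total cost is $\kappa+1+\ell'$. The inequality
$Q(\sigma)-Q'(v)\ge\varepsilon(\kappa+1+\ell')$ is exactly the one that the premise
asserts for the extended substitution.

(2) We use induction on the evaluation. Only calls need an argument. If the body of
$f$ evaluates to $v$ at cost $\ell$, then this evaluation is open by the induction
hypothesis. Well-typedness and (1) give $\Spec_f(\vec x\sigma,v,\ell)$. So the call is
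an open step with $\kappa=\ell$.

(3) Open evaluation is unaffected by flattening, so by (1) we must show that the rules
of~\cite{HLMOZ} preserve validity. For each rule other than application, the proof of
the Soundness Theorem in~\cite{HLMOZ} derives the inequality of the conclusion from
those of the premises, without entering any function body. These cases apply unchanged
to open evaluations. The application rule combines $P\to P'\in\FS(f)$,
$R\to R'\in\FScf(f)$ and $K\ge0$ into $P+KR\to P'+KR'-1$. From $\Spec_f$ we get
$(P+KR)-(P'+KR'-1)\ge\kappa+1$, as required. The cost-free variant is the same without
the cost.
\end{proof}

Parts (2) and (3) together contain the Soundness Theorem of~\cite{HLMOZ}. Like that
theorem, they concern terminating evaluations.

\section{Analysis}\label{s:analysis}

We first prove that each zig-zig and each zig-zag releases $12$ units of potential.
We then type $\splay$, and show that the earlier potentials do not suffice.

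\subsection{Two Arithmetic Estimates}

Let $a,b,c,d>0$ with $a+b+c+d=1$. They will be the relative sizes of $A,B,C,D$. We
abbreviate
\[
x=a+b,\quad p=c+d,\quad \lambda=\log\frac{x+c}{x},\quad \mu=\log\frac1{1-a},\quad
\tau=\bw(p,x),\quad\tau'=\bw(x,p).
\]
We split $\beta(x,p)=\beta^-+\beta^+$, where $\beta^-=0$ if $p\ge x$ and $\beta^+=0$
if $p\le x$. By Lemma~\ref{l:w}(c), $\tau\le\frac53\beta^-$ and
$\tau'\le\frac53\beta^+$. We repeatedly use
$-\log(1-y)\ge y/\ln2\ge1.44\,y$ for $0\le y<1$.

\begin{lemma}\label{l:A}
$2\tau+\max\{\tau,w(c,d)\}\le3\lambda+5\beta^-$.
\end{lemma}
\begin{proof}
Let $\eta=c/p$. By concavity,
$\lambda=\log(1+\eta p/x)\ge\eta\log(1+p/x)\ge\frac45\eta(1-\tau)$. With
Lemma~\ref{l:w}(b) we obtain $3\lambda\ge w(c,d)(1-\tau)\ge w(c,d)-\tau$. So the
left-hand side is at most $3\lambda+3\tau\le3\lambda+5\beta^-$.
\end{proof}

\begin{lemma}\label{l:B}
$\bw(b,p)+\max\{\bw(b,p),w(a,b)\}+\bw(b,a)\le\frac{17}{4}\mu+\frac{11}{2}\beta^+$.
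\end{lemma}
\begin{proof}
Let $r=a/x$. Lemma~\ref{l:w}(b) gives $x\ge\frac5{12}(1-\tau')$. Hence
$\mu\ge1.44\,rx\ge\frac35(r-\tau')$. Moreover $b+p=1-a$. We thus have
\begin{equation}\label{e:aux}
r\le\tau'+\tfrac53\mu,\qquad
\bw(b,p)=\max\{0,\,1+\tfrac54\log p+\tfrac54\mu\}\le\tau'+\tfrac54\mu .
\end{equation}

\emph{Case} $\bw(b,p)\ge w(a,b)$. Since $\frac54\log\frac1r\ge1-r$, we have
$\bw(b,a)\le r$. By~\eqref{e:aux} the left-hand side is at most
$3\tau'+\frac{25}{6}\mu\le5\beta^++\frac{17}{4}\mu$.

\emph{Case} $\bw(b,p)=0$. The left-hand side is
$g(a,b)\le\frac{12}{5}r\le4\beta^++4\mu$.

\emph{Case} $0<\bw(b,p)<w(a,b)$. The left-hand side is $\bw(b,p)+g(a,b)$, so it is
enough to prove, for all $r\in[0,1]$ and $x\in(0,1)$, that
\begin{equation}\label{e:last}
1+\tfrac54\log(1-x)+G(r)\le-3\log(1-rx)+\tfrac{11}{2}\beta^+ .
\end{equation}
For $x\ge\frac12$ we have $\beta^+=0$, the left side decreases in $x$, and the right
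side increases. So we may assume $x=\frac{1-z}{2}$ with $0\le z<1$. Then
\begin{gather*}
\tfrac{11}{2}\beta^+=-\tfrac{11}{2}\log(1-z^2)\ge7.93z^2,\qquad
1+\tfrac54\log(1-x)\le1.804z-0.25,\\
-3\log(1-rx)\ge5.19\,rx-0.077 ,
\end{gather*}
where the last bound comes from the tangent at $rx=\frac16$. Hence \eqref{e:last}
follows from
\[
7.93z^2-1.804z+0.173+2.595\,r(1-z)-G(r)\ge0 .
\]
This expression is linear in $r$ between the points $0$, $\frac{17}{40}$ and $1$. At
these points it is at least
\[
7.93z^2-1.804z+0.173,\quad 7.93z^2-2.907z+0.275,\quad 7.93z^2-4.399z+0.768,
\]
respectively. All three quadratics have negative discriminant.
\end{proof}

\subsection{Splay Trees}

Put $E_s(t,v)=\pin_s(t)-\pout_s(v)$.

\begin{lemma}\label{l:step}
Let $u,A,B,C,D$ be trees with $|u|=|A|+|B|$, and let $s\in\{L,R\}$. Then
\begin{align}
E_s\bigl(\nd{\nd uC}D,\ \nd A{\nd B{\nd CD}}\bigr)&\ge E_L(u,\nd AB)+12,\label{e:s1}\\
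E_s\bigl(\nd{\nd Cu}D,\ \nd{\nd CA}{\nd BD}\bigr)&\ge E_R(u,\nd AB)+12.\label{e:s2}
\end{align}
\end{lemma}
\begin{proof}
Let $t$ be the first argument of $E_s$. In both inequalities, the difference of the
two $E$-terms is unchanged if all sizes are scaled by a common factor. We therefore
normalise $|t|=1$ and use the notation of the previous subsection. Let $m=\frac{11}{2}$
and $\epsilon_D=\min\{w(d,x+c),\delta_R(D)\}$. We use that $\min\{w,\delta\}\ge\delta-\bw$
for $w,\delta\in[0,1]$, and that $w(c,x)\le\frac54\lambda$.

\emph{Case} zig-zig. Let $B'=\nd B{\nd CD}$. Unfolding~\eqref{e:phi} twice, and
bounding the debt of $\nd uC$ by $1$, we get
\[
\Phi(t)\ge\Phi(u)-\delta_L(u)+\Phi(C)+\Phi(D)+m\log(x+c)-w(c,x)-1-\epsilon_D .
\]
In $B'$, the subtree $D$ contributes a debt of at least $\epsilon_D$, because
$w(d,c)\ge w(d,x+c)$. The node $\nd CD$ contributes at least $1-\max\{\tau,w(c,d)\}$,
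because $w(p,b)\ge1-\tau$ and $\delta_R(\nd CD)\ge\bw(c,d)$. Hence
\begin{align*}
\Phi(B')\le{}&\Phi(B)-\delta_L(B)+\Phi(C)+\Phi(D)+m\log\bigl(p(1-a)\bigr)\\
&+\bw(b,p)-1+\max\{\tau,w(c,d)\}-\epsilon_D .
\end{align*}
We have $\log\frac{x+c}{x^2p(1-a)}=2+\lambda+\mu+\beta(x,p)$. So the difference of the
$E$-terms in~\eqref{e:s1} is at least $12+m(\lambda+\mu+\beta(x,p))-N$, where
\begin{gather*}
N=w(c,x)+\bw(b,p)+\max\{\tau,w(c,d)\}+N_1+N_2,\\
N_1=1-\delta_L(B')-\psi_L(A,B),\qquad N_2=\delta_s(t)+\psi_s(A,B').
\end{gather*}

We bound $N_1$ first. By definition, $1-\delta_L(B')\le\max\{\bw(b,p),\lean_L(B)\}$.
Also $\lean_L(B)-\min\{\lean_L(B),\bw(a,b)\}\le w(a,b)$. Therefore
\[
N_1\le\max\{\bw(b,p),w(a,b)\}+\bw(b,a).
\]

Next we bound $N_2$. If $s=L$, then
$\delta_L(t)\le\max\{\bw(d,x+c),w(c,x)\}\le\tau+\frac54\lambda$, and
$\psi_L(A,B')\le\lean_L(B')=\bw(p,b)\le\tau$. If $s=R$, then $\delta_R(t)\le1$, and
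$\psi_R(A,B')\le\bw(1-a,a)-\bw(a,1-a)\le\tau-1+\frac54\mu$. In both cases
\[
N_2\le2\tau+\tfrac54\lambda+\tfrac54\mu .
\]
Lemmas~\ref{l:A} and~\ref{l:B} now give
\[
N\le\tfrac52\lambda+\tfrac54\mu+(3\lambda+5\beta^-)
 +(\tfrac{17}{4}\mu+\tfrac{11}{2}\beta^+)\le m(\lambda+\mu+\beta(x,p)),
\]
which proves~\eqref{e:s1}.

\emph{Case} zig-zag. Let $A'=\nd CA$ and $B'=\nd BD$, of sizes $a'=a+c$ and $b'=b+d$.
Put $\epsilon_C=\min\{w(c,x),\delta_L(C)\}$, $\zeta=\log\frac1x$ and
$\beta'=\beta(a',b')$. By Lemma~\ref{l:w}(a), $\delta_L(\nd Cu)\le w(c,x)$. Hence
\[
\Phi(t)\ge\Phi(u)-\delta_R(u)+\Phi(C)+\Phi(D)+m\log(x+c)-w(c,x)-\epsilon_C-\epsilon_D .
\]
The subtrees $C$ and $D$ keep their sides and get smaller siblings, so their
contributions to the debt do not decrease. With $\delta_R(A')\ge\bw(c,a)$ and
$\delta_L(B')\ge\bw(d,b)$ we obtain
\begin{align*}
\Phi(A')-\delta_R(A')&\le\Phi(A)-\delta_R(A)+\Phi(C)+m\log a'-\epsilon_C+g(c,a)-1,\\
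\Phi(B')-\delta_L(B')&\le\Phi(B)-\delta_L(B)+\Phi(D)+m\log b'-\epsilon_D+g(d,b)-1.
\end{align*}
We have $\delta_s(t)\le1$ and $\log\frac{x+c}{x^2a'b'}=2+\lambda+\zeta+\beta'$. So the
difference of the $E$-terms in~\eqref{e:s2} is at least
$12+m(\lambda+\zeta+\beta')-N'$, where
\[
N'=w(c,x)+g(c,a)+g(d,b)+\psi_s(A',B')-\psi_R(A,B).
\]
Lemma~\ref{l:w}(c) and $b\le b'$ give
\[
\psi_s(A',B')\le\tfrac53\beta',\qquad
-\psi_R(A,B)\le\bw(a,b)\le\bw(a',b')+\tfrac54\zeta\le\tfrac53\beta'+\tfrac54\zeta .
\]
By Lemma~\ref{l:w}(b), $6.12\,c\ge2.55\,a'g(c,a)$ and $g(c,a)\le2$. Thus
\[
g(c,a)\le6.12\,c+2\max\{0,1-2.55a'\},
\]
and likewise for $g(d,b)$ with $d$ and $b'$. Let $z=|a'-b'|$. The maximum can be
positive only for the smaller of $a'$ and $b'$, which equals $\frac{1-z}2$. Since
$2.55z-0.55\le3.12z^2$ for all $z$, and $\beta'=-\log(1-z^2)$, we conclude
\[
g(c,a)+g(d,b)\le6.12\,p+3.12z^2\le\tfrac{17}{4}\zeta+\tfrac{13}{6}\beta'.
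\]
Altogether $N'\le\frac54\lambda+m\zeta+m\beta'$, which proves~\eqref{e:s2}.
\end{proof}

We also need two immediate consequences of the definitions. For $v=\nd AB$,
\begin{align}
\pout_s(v)&\le\Phi(A)+\Phi(B)+3&&\text{for both $s$},\label{e:outup}\\
\pout_s(v)&\ge\Phi(A)+\Phi(B)\ge\Phi(v)-\tfrac{11}{2}\log|v|&&\text{for at least one $s$}.
\label{e:outlow}
\end{align}
For~\eqref{e:outlow}, take $s=L$ if $|B|\ge|A|$ and $s=R$ otherwise, so that
$\psi_s(A,B)\ge0$.

\begin{theorem}\label{t:splay}
The function $\splay$ is well-typed with the signatures
\[
\FS=\bigl\{\tfrac1{12}\pin_s\to\tfrac1{12}\pout_s : s\in\{L,R\}\bigr\},\qquad
\FScf=\{p_{(1,0)}\to p_{(1,0)},\ -p_{(1,0)}\to-p_{(1,0)}\}.
\]
If $\splay\ a\ t$ makes $\ell$ recursive calls and returns $v$, then
\[
\ell+\tfrac1{12}\Phi(v)-\tfrac1{12}\Phi(t)\le\tfrac{11}{8}\log|t| .
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{t:sound}(1) it suffices to consider open evaluations of the body. The
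cost-free signatures force a recursive call on $u$ to return a tree of size $|u|\ge2$.
So the match in (S3) succeeds, and all cases preserve the size. This verifies the
cost-free signatures.

For the signatures with costs, we need $E_s(t,v)\ge12\ell$ for both $s$. By symmetry
we may ignore mirror images. In case (S0), $E_s(t,v)=0$. In case (S1), \eqref{e:phi}
and~\eqref{e:outup} give
\begin{equation}\label{e:base}
E_s(t,t)\ge\tfrac{33}{2}\log|t|-6 ,
\end{equation}
which is positive as $|t|\ge2$. In case (S2) they give $E_s(t,v)\ge11\log|t|-8>0$. In
case (S3) we have $\ell=\kappa+1$, and both $E_L(u,\nd AB)$ and $E_R(u,\nd AB)$ are at
least $12\kappa$. So Lemma~\ref{l:step} applies.

By Theorem~\ref{t:sound}(2), $12\ell\le\pin_s(t)-\pout_s(v)$ holds for the actual
evaluation. The claimed bound is trivial for $t=\leaf$. Otherwise it follows
from~\eqref{e:outlow}, $\delta_s\ge0$ and $|v|=|t|$.
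\end{proof}

Insertion and deletion are defined in~\cite{HLMOZ} by first splaying $t$ into
$\nd lr$. Insertion of a new key then returns $\nd l{\nd\leaf r}$ or
$\nd{\nd l\leaf}r$. Deletion of the root returns $r$ if $l=\leaf$. Otherwise it splays
the maximum of $l$, obtaining $\nd{l'}\leaf$, and returns $\nd{l'}r$. The previous
bounds are $2\log|t|+\frac32$ and $\frac52\log|t|+3$, see~\cite{LMZ21,LMZ22}.

\begin{corollary}\label{c:ops}
With respect to $\frac1{12}\Phi$, insertion has amortised cost
$\frac{11}{6}\log|t|+O(1)$ and deletion has amortised cost $\frac{55}{24}\log|t|+O(1)$.
\end{corollary}
\begin{proof}
By~\eqref{e:phi}, the new node of an insertion raises $\Phi$ by at most
$\frac{11}{2}\log|t|+O(1)$. Splaying the maximum of $l$ consists of the cases
(S0)--(S3), so its amortised cost is at most $\frac{11}{8}\log|l|+O(1)$. Replacing
$\nd{\nd{l'}\leaf}r$ by $\nd{l'}r$ then lowers $\Phi$ by at least
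$\frac{11}{2}\log|l|-O(1)$. The totals are $\frac{11}{8}+\frac{11}{24}=\frac{11}{6}$
and $\frac{11}{8}+\frac{11}{8}-\frac{11}{24}=\frac{55}{24}$.
\end{proof}

The original algorithm of~\cite{ST} pairs the rotations from the bottom of the path
and makes a single rotation, if one is needed, at the root. It is covered as well.

\begin{corollary}[Access Lemma]\label{c:access}
Give the keys positive weights of total $W$, and let $W_a$ be the weight of the keys in
the subtree of $a$. There is a potential with respect to which bottom-up splaying of
$a$ takes at most $\frac{11}{4}\log(W/W_a)+\frac73$ amortised rotations. In particular,
$M$ accesses to a splay tree with $n$ keys take at most
$\frac{11}{4}M\log n+O(M+n\log n)$ rotations.
\end{corollary}
\begin{proof}
Let each key give half of its weight to each of the two leaves adjacent to it in
symmetric order. Redefine $|t|$ as the weight of the leaves of $t$.
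Lemma~\ref{l:step} and \eqref{e:outup}--\eqref{e:base} use only that sizes are positive
and additive, so they remain true. The whole tree $t$ has size $W$, and the subtree
$t_0$ of $a$ has size at least $W_a$.

Suppose there are $k$ double steps, and that they turn the subtree $t_k$ into $\nd AB$.
By \eqref{e:base}, Lemma~\ref{l:step} and its mirror image,
$E_s(t_k,\nd AB)\ge12k+\frac{33}{2}\log W_a-6$ for both $s$. By~\eqref{e:outlow},
\[
12k+\Phi(A)+\Phi(B)-\Phi(t_k)\le11\log W-\tfrac{33}{2}\log W_a+6 .
\]
The final tree $v$ is $\nd AB$ if $t=t_k$. Otherwise, up to symmetry, $t=\nd{t_k}C$ and
$v=\nd A{\nd BC}$. In both cases \eqref{e:phi} gives
\[
\Phi(v)-\Phi(t)\le\Phi(A)+\Phi(B)-\Phi(t_k)+\tfrac{11}{2}\log W+2 .
\]
Hence $12k+\Phi(v)-\Phi(t)\le\frac{33}{2}\log(W/W_a)+8$. There are at most $2k+1$
rotations, so the potential $\frac16\Phi$ gives the bound. For unit weights,
$|\Phi|=O(n\log n)$.
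\end{proof}

\subsection{Limits of the Earlier Potentials}

Call a potential $\theta$ \emph{node-wise} if it is the sum of $h(|l|,|r|)$ over all
nodes $\nd lr$ of the tree, where $h(i,j)$ is a finite real linear combination of the
Iverson bracket $[i<j]$ and of functions $\log\max\{1,ai+bj+c\}$ with
$a,b\in\mathbb N$, $c\in\mathbb Z$. Every multiple of $\rk$ is node-wise up to a
constant. Further terms that depend only on $|t|$ have no effect on the amortised cost
of splaying. So this class covers the potentials of~\cite{HLMOZ,LMZ21,Sch}, and the
sum-of-logs and Iverson potentials of~\cite{WMSZ}.

\begin{theorem}\label{t:barrier}
If $\splay$ has amortised cost at most $\gamma\log|t|+O(1)$ on all search trees with
respect to a node-wise potential, then $\gamma\ge\frac32$.
\end{theorem}
\begin{proof}
Splaying commutes with mirroring. Averaging $\theta$ with its mirror image, we may
assume that $h$ is symmetric, with $[i\ne j]$ in place of $[i<j]$. Then there are reals
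$\alpha,\alpha_0$ such that
\[
h(1,j)=\alpha\log j+\alpha_0+O(1/j),\qquad h(j+1,j)-h(j-1,j+1)=O(1/j).
\]
We use two families of trees. Both start from $t_0=\nd\leaf\leaf$, and in both we splay
the key of $t_0$ in $t_k$, at cost $k$.

First let $t_{k+1}=\nd{\nd\leaf{t_k}}\leaf$. This is a path of $2k+1$ nodes, and the
result is a root above two paths of $k$ nodes. So $\theta$ changes by
\[
2\sum_{j\le k}h(1,j)+h(k+1,k+1)-\sum_{j\le2k+1}h(1,j)=-2\alpha k+O(\log k).
\]
As $\log|t_k|=O(\log k)$, this forces $\alpha\ge\frac12$.

Next let $t_{k+1}=\nd{\nd{t_k}\leaf}{D_k}$, where $D_k$ is any tree of size
$n_k=|t_k|=3\cdot2^k-1$. The step at level $j$ replaces the size pairs $(n_j,1)$ and
$(n_j+1,n_j)$ by $(1,n_j)$ and $(n_j-1,n_j+1)$. These changes sum to $O(1)$. The pair of
the splayed node changes from $(1,1)$ to $(1,n_k-1)$. So the amortised cost is
$(1+\alpha)k+O(1)$, while $\log|t_k|=k+O(1)$. Thus $\gamma\ge1+\alpha\ge\frac32$.
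\end{proof}

\section{Linearisation and Expert Knowledge}\label{s:expert}

The weakening rule of~\cite{HLMOZ} asks whether one potential dominates another for all
trees, as does our rule $(\mathsf{var})$. In~\cite{HLMOZ} this question is approximated
by linear reasoning from a stock of facts about the logarithm, called \emph{expert
knowledge}. We show that some approximation is unavoidable.

\begin{theorem}\label{t:undec}
It is undecidable whether $Q\ge P$ holds for all trees, even if $P$ and $Q$ are
non-negative rational combinations of the functions $p_{(\vec a,b)}$. The valid
inequalities of this form are not recursively enumerable. Derivability is undecidable
both in the system of~\cite{HLMOZ} and in ours.
\end{theorem}
\begin{proof}
It is undecidable whether a polynomial $F\in\mathbb Z[x_1,\dots,x_k]$ has a zero in the
positive integers~\cite{Mat}. Write $H=F^2-1=\sum_Mc_MM$ as a sum of monomials. Then $F$
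has no such zero if and only if $H\ge0$ on the positive integers. Let $d\ge1$ bound the
degree of $H$. With a further variable $x_0$, put $S=1+x_1+\dots+x_k$ and $N=S+x_0$. For
non-zero affine forms $u_1,\dots,u_j$ with natural coefficients, let
\begin{align*}
T(u_1,\dots,u_j)&=\frac1{(j-1)!}\sum_{I\subseteq\{1,\dots,j\}}(-1)^{|I|+1}
  \ln\Bigl(N+\sum_{i\in I}u_i\Bigr)\\
&=\int_0^{u_1}\!\!\cdots\int_0^{u_j}\frac{dy_j\cdots dy_1}{(N+y_1+\dots+y_j)^j}.
\end{align*}
Write each monomial $M$ as a product of $d$ factors from $\{1,x_1,\dots,x_k\}$, and let
$T_M$ be $T$ applied to these factors. Let $T_*=T(S,\dots,S)$, with $d+1$ arguments.
Bounding the integrands, and using $M\le S^d$, $S\le N$ and $(1+y)^{-d}\ge1-dy$, we find
\[
|N^dT_M-M|\le\frac{d^2S^{d+1}}{N},\qquad
\frac{S^{d+1}}{(d+2)^{d+1}N}\le N^dT_*\le\frac{S^{d+1}}{N}.
\]
Now put
\[
U=\sum_Mc_MT_M+d^2(d+2)^{d+1}\Bigl(\sum_M|c_M|\Bigr)T_* .
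\]
Then $N^dU\ge H$ on the positive integers, and $N^dU\to H$ as $x_0\to\infty$. So $U\ge0$
on the positive integers if and only if $H\ge0$ there. Every positive integer is the size
of a tree, and $U/\ln2$ is a rational combination of functions $p_{(\vec a,b)}$.
Separating its coefficients by sign gives $U/\ln2=Q-P$, which proves the first claim.

For given sizes, $Q\ge P$ amounts to a comparison of two integers. So the invalid
inequalities are recursively enumerable, and the valid ones cannot be.

Finally, define $f\,\vec x=\leaf$ with the signature $P+1\to1$ and the empty cost-free
signature. This program is well-typed. Consider the judgement that types $f\,\vec x$ with
$Q+1$ before and $0$ after. If $Q\ge P$, it is derivable in~\cite{HLMOZ} by application
and weakening, and hence here. Conversely, if it is derivable in either system, apply
Theorem~\ref{t:sound} to the open evaluation with $\kappa=P(\sigma)$. This gives $Q\ge P$.
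\end{proof}

\section{Related Work}\label{s:related}

The language, the use of cost-free signatures and the functions $\rk$ and
$p_{(\vec a,b)}$ are taken from Hofmann et al.~\cite{HLMOZ}. Leutgeb, Moser and Zuleger
automated their system~\cite{LMZ21} and extended it to probabilistic
programs~\cite{LMZ22}. The closest type system is that of Walch et al.~\cite{WMSZ}. It is
generic in the potential, and already has guards and negative terms. It is used there to
recover the known bounds for skew and leftist heaps. Our rules amount to the standard
generation of verification conditions, and Theorem~\ref{t:sound}(1) is a relative
completeness result in the tradition of Cook~\cite{Cook}. The new ingredients are the
resource functions of Section~\ref{s:resource} and their analysis.

The logarithmic part of $\Phi$ is the potential of Sleator and Tarjan~\cite{ST}.
Schoenmakers~\cite{Sch} optimised the constants within this family and arrived at
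$\frac32$, and Nipkow and Brinkop~\cite{NB} verified his analysis formally.
Theorem~\ref{t:barrier} extends this limitation to a larger class. Truncated logarithms of
size ratios were used for skew heaps by Kaldewaij and Schoenmakers~\cite{KS}. Smaller
constants were known for modified algorithms, namely semi-splaying~\cite{ST} and
randomised splaying~\cite{AK,LMZ22}.

Recently, Chmel et al.~\cite{Chmel} proved that splay trees are
$\tilde O(\log\log n)$-competitive. They control zig-zags through the bends of heavy paths,
which are related to our ready nodes of the first kind. Kakimura and Terai~\cite{KT}
improved the constant for sequential access. Neither result concerns the constant in the
Access Lemma.

\section{Conclusion}\label{s:conclusion}

We have extended the type-based analysis of logarithmic amortised cost to a system that is
sound and complete relative to its signatures, and shown that no such system has decidable
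type checking. Its resource functions give splaying the amortised cost
$\frac{11}{8}\log|t|$, which is out of reach of the earlier potentials.

The optimal constant remains open. Always searching for a deepest key shows that it is at
least $\frac12$, and we do not expect $\frac{11}{8}$ to be tight. Potentials that inspect
more levels of the tree are the natural next candidates. An implementation that searches
among them, with Lemma~\ref{l:w} and similar facts as expert knowledge, is left for future
work.

\end{document}
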